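\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\newcommand{\bB}{\mathbf{B}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\Dbm}{\mathbf{D}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\Cay}{Cay}

\title[Rational growth via contracting axes]{Rational growth of pure Artin groups and cubulated groups via contracting axes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The growth series of a dual braid monoid is rational, and Garside theory gives the same conclusion for the corresponding braid group. Many related groups only come with an action on a graph having well-behaved geodesics, and this graph is not a Cayley graph. We show that such an action is enough, provided that the group contains a Morse element. Firstly, we prove that in a graph with the falsification by fellow traveller property, Morse geodesics are strongly contracting. Secondly, we use contracting axes to encode the vertex orbits of the graph in a finite generating set, which has the same property. It follows that every acylindrically hyperbolic group which is cubulated, Helly or systolic has a generating set with regular geodesics and rational growth. The same holds for the pure Artin groups of all finite Coxeter groups, and for the affine Artin groups of types $\tilde A$ and $\tilde C$.
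\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%

\subsection{Context}

Let $W$ be a finite Coxeter group, $\bB(W)$ its braid group, and $\Dbm(W)\subset\bB(W)$ the {\it dual braid monoid} of Bessis~\cite{Bes03}. The growth series of $\Dbm(W)$ is the inverse of a polynomial. Josuat-Verg\`es and Nadeau~\cite{JVN} explained this by Koszul duality: up to signs, the polynomial counts faces of the positive cluster complex.

It is natural to ask for a similar rationality in groups. For a group $G$ with a finite symmetric generating set $S$, the {\it growth series} is
\begin{equation}\label{eq:growth}
  \sum_{g\in G} q^{|g|_S},
\end{equation}
where $|\cdot|_S$ is word length. The main tool for proving that~\eqref{eq:growth} is rational is the {\it falsification by fellow traveller property} (FFTP) of Neumann and Shapiro~\cite{NS95}, which builds on Cannon's work about hyperbolic groups. It says that a path which is not geodesic can be shortened without moving it far. For $\bB(W)$ generated by simple braids, rational growth is due to Charney~\cite{Cha95} and Charney--Meier~\cite{CM04}, and the FFTP is due to Holt~\cite{Hol10}.

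The FFTP makes sense for any graph, and many graphs of nonpositive curvature have it. This includes all {\it weakly modular} graphs~\cite{CCHO}: Helly graphs, $1$-skeleta of CAT(0) cube complexes and of systolic complexes, and the graphs attached to Garside structures~\cite{HH24}. Antol\'in~\cite{Ant21} proved that cocompact graphs with the FFTP have rational growth. But this concerns the series~\eqref{eq:growth} only when the graph is a Cayley graph, that is, when the action is simply transitive on vertices. This is the hypothesis in Noskov's result on cube complexes~\cite{Nos00}. It is lost as soon as one passes to a subgroup of finite index, such as the pure braid group $\bP(W)\subset\bB(W)$. There is no formal way to recover it, since the FFTP depends on the generating set~\cite{NS95}. To our knowledge, the closest result producing suitable generating sets is that of Antol\'in and Ciobanu~\cite{AC16}, for relatively hyperbolic groups whose parabolic subgroups already have enough of them.

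\subsection{Outline of the results}

Our main goal is to pass from graphs to generating sets. An action is {\it geometric} if it is proper and cocompact.

\begin{theo}\label{theo:main}
Let $G$ be a group acting geometrically on a locally finite graph with the FFTP. Suppose that $G$ contains a Morse element, as is the case if $G$ is acylindrically hyperbolic. Then every finite subset of $G\setminus\{1\}$ is contained in a finite symmetric generating set $S$ such that $\Cay(G,S)$ has the FFTP.

In particular, the geodesic words over $S$ form a regular language, and the growth series of $(G,S)$ is rational.
\end{theo}

To describe the method, suppose that $G$ acts freely on the graph $X$, with vertex orbits $Gv_0,\dots,Gv_r$. We choose elements $k_0,\dots,k_r\in G$, send each vertex $gv_q$ to $gk_q$, and let $S$ consist of the images of the edges. A word over $S$ is then a path in $X$ which is allowed to jump, at no cost, between vertices with the same image. These jumps cannot be avoided, and they do create shortcuts. We choose the $k_q$ as long products of independent Morse elements. Then every jump used by a geodesic word is a bottleneck, near which all competing geodesic words have to pass. Between two bottlenecks, the FFTP of $X$ applies.

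The bottlenecks come from a second result, which needs no group action.

\begin{theo}\label{theo:contracting_intro}
In a graph with the FFTP, every Morse geodesic line is strongly contracting.
\end{theo}

This implication was known for CAT(0) spaces by Charney--Sultan~\cite{CS15}, for Garside groups by Calvez--Wiest~\cite{CW24}, and for injective spaces by Sisto--Zalloum~\cite{SZ24}. It fails for general Cayley graphs~\cite{RV21}.

The consequences of Theorem~\ref{theo:main} include the following.

\begin{coro}\label{coro:intro}
Each of the following groups has a finite symmetric generating set with the FFTP, and hence with regular geodesics and rational growth:
\begin{enumerate}
\item a group with a Morse element acting geometrically on a CAT(0) cube complex, a Helly graph or a systolic complex;
\item a finitely presented $C(6)$ or $C(4)$--$T(4)$ group with a Morse element;
\item a finite index subgroup of a group that has a Morse element and a generating set with the FFTP;
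\item the pure braid group $\bP(W)$ of any finite Coxeter group $W$;
\item an affine Artin group of type $\tilde A_n$ or $\tilde C_n$.
\end{enumerate}
\end{coro}

The generating sets that we build are large. We prove nothing about the standard generators or the dual generators of these Artin groups, and Theorem~\ref{theo:main} leaves open the case of groups without Morse elements.

\subsection{Organization of the paper}

Section~\ref{sec:fftp} contains the basic properties of the FFTP. In Section~\ref{sec:morse}, we prove Theorem~\ref{theo:contracting_intro} and derive some facts about projections on axes. The generating set is built in Section~\ref{sec:generating}, where we prove Theorem~\ref{theo:main}. Corollary~\ref{coro:intro} is proved in Section~\ref{sec:applications}. Finally, Section~\ref{sec:perspectives} discusses some remaining questions.

%%%%%%%%%%%%%%%%%%%%%%
\section{The falsification by fellow traveller property}
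\label{sec:fftp}
%%%%%%%%%%%%%%%%%%%%%%

Graphs are connected and simple, with path metric $d$. Paths are edge paths, and $|\gamma|$ is the length of $\gamma$. Two paths {\it $k$-fellow travel} if they have nondecreasing parametrizations that stay within distance $k$ of each other.

\begin{defi}
A graph has the {\it FFTP with constant $k$} if each nongeodesic path $k$-fellow travels with a strictly shorter path having the same endpoints.
\end{defi}

\begin{prop}[{\cite[Propositions~4.1 and~4.2]{NS95}}]\label{prop:NS}
If $S$ is finite and $\Cay(G,S)$ has the FFTP, then the geodesic words over $S$ form a regular language and the growth series of $(G,S)$ is rational.
\end{prop}

After $j$ successive shortenings, a path $jk$-fellow travels with the original one. This gives the following stability of geodesics.

\begin{lemm}\label{lemm:stable}
Let $X$ have the FFTP with constant $k$. Let $\gamma$ be a geodesic from $x$ to $y$, and let $d(x,x')+d(y,y')\leq r$. Then some geodesic from $x'$ to $y'$ $(2k+1)r$-fellow travels with $\gamma$.
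\end{lemm}

\begin{proof}
Extend $\gamma$ by geodesics from $x'$ to $x$ and from $y$ to $y'$. The result $r$-fellow travels with $\gamma$, and its length is at most $d(x',y')+2r$. It becomes geodesic after at most $2r$ shortenings.
\end{proof}

\subsection{Weakly modular graphs}

A graph is {\it weakly modular} if the following holds for every vertex $x$ and every $m\geq1$. Whenever two distinct vertices at distance $m$ from $x$ are adjacent, or have a common neighbour at distance $m+1$ from $x$, they have a common neighbour at distance $m-1$ from $x$. The next statement is known (see~\cite{CCHO}), and we include its short proof.

\begin{lemm}\label{lemm:wm}
Weakly modular graphs have the FFTP.
\end{lemm}

\begin{proof}
Let $x_0,\dots,x_m$ be a geodesic, and $y$ a neighbour of $x_m$ with $d(x_0,y)=m-1$. We claim that there is a geodesic $x_0=y_0,\dots,y_{m-1}=y$ with $y_{i-1}$ adjacent to $x_i$ for each $i$. This is clear if $y=x_{m-1}$. Otherwise, $y$ and $x_{m-1}$ have a common neighbour at distance $m-2$ from $x_0$, and we conclude by induction on $m$.

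Now take a nongeodesic path $x_0,x_1,\dots$ whose longest geodesic prefix ends at $x_m$. If $d(x_0,x_{m+1})=m-1$, apply the claim with $y=x_{m+1}$. If $d(x_0,x_{m+1})=m$, apply it to a common neighbour $y$ of $x_m$ and $x_{m+1}$ at distance $m-1$ from $x_0$. In both cases we get a shorter path that $2$-fellow travels with the given one.
\end{proof}

\subsection{Reduction to free actions}

\begin{lemm}\label{lemm:free}
Let $G$ act geometrically on a locally finite graph $X$ with the FFTP. Let $K$ be a finite normal subgroup, and $F\subset G/K$ a finite set.
\begin{enumerate}
\item The group $G/K$ acts cocompactly, and freely on vertices, on a locally finite graph $X'$ with the FFTP. This graph has a vertex $v_0$ such that $d(v_0,fv_0)\leq1$ for all $f\in F$.
\item Suppose that $\Cay(G/K,\bar S)$ has the FFTP, and let $S$ be the set of nontrivial elements of $G$ with image in $\bar S\cup\{1\}$. Then $\Cay(G,S)$ has the FFTP.
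\end{enumerate}
\end{lemm}

\begin{proof}
(1) Let $u_0,\dots,u_r$ represent the vertex orbits of $X$. As $K$ is finite and normal, there is a bound $R_0$ on the diameters of its orbits. The vertex set of $X'$ is $(G/K)\times\{0,\dots,r\}$, and we associate the $K$-orbit $gKu_q$ to the vertex $(gK,q)$. Two distinct vertices are adjacent if the associated orbits are at distance at most $R$ in $X$. For $R$ large, all the assertions are clear with $v_0=(K,0)$, except the FFTP.

Take a nongeodesic path of length $m$ in $X'$, so that $m\geq2$. It lifts to a path of length at most $Rm$ in $X$, from a vertex $x$ to a vertex $y$. There is $y'\in Ky$ such that $d(x,y')\leq R(m-1)$. Extend the lift by a geodesic from $y$ to $y'$. After at most $R+R_0$ shortenings, its length is at most $R(m-1)$. Cutting it into $m-1$ pieces of length at most $R$ gives the required path in $X'$.

(2) A nongeodesic path of length $m\geq 2$ in $\Cay(G,S)$ projects to a path whose endpoints are at distance less than $m$. So the projection fellow travels with a path of length less than $m$ having the same endpoints. Lift this path, and correct its last step by an element of $K$. If it has length $0$, use at most one step in $K$ instead.
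\end{proof}

%%%%%%%%%%%%%%%%%%%%%%
\section{Morse geodesics and their projections}
\label{sec:morse}
%%%%%%%%%%%%%%%%%%%%%%

A quasi-geodesic $A$ is {\it Morse} if for each $L$, the $(L,L)$-quasi-geodesics with endpoints on $A$ remain in a bounded neighbourhood of $A$. An element of a group acting geometrically is {\it Morse} if the orbit of a vertex under its powers is a Morse quasi-geodesic. We use the following property, called middle recurrence.

\begin{prop}[{\cite[Proposition~3.24]{DMS10}, \cite{ADT17}}]\label{prop:recurrence}
Let $A$ be a Morse geodesic. For each $L$ there is an integer $D(L)$ with the following property. Every path of length at most $L\,d(a,b)$ between two vertices $a,b\in A$ passes within $D(L)$ of a vertex in the middle third of the segment $[a,b]\subset A$.
\end{prop}

\subsection{Strong contraction}

Let $A\colon\ZZ\to X$ be a geodesic line. For each vertex $x$, choose a closest vertex $\pi_A(x)$ on $A$, and write $\pi_A(x)=A(t_A(x))$. The line is {\it strongly contracting} if $|t_A(x)-t_A(y)|$ is bounded over all pairs with $d(x,y)\leq d(x,A)$. So Theorem~\ref{theo:contracting_intro} is an immediate consequence of the following.

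\begin{theo}\label{theo:contracting}
Let $A$ be a Morse geodesic line in a graph with the FFTP. There is a constant $C$ with the following property. If $p,q\in A$ are closest to $x,y$ respectively, and $d(p,q)\geq C$, then
\begin{equation}\label{eq:additive}
  d(x,y)\ \geq\ d(x,p)+d(p,q)+d(q,y)-C.
\end{equation}
\end{theo}

\begin{proof}
Let $k$ be an integer FFTP constant, $\kappa=2(2k+1)$, and $D=D(4\kappa+11)$. Parametrize $A$ so that $p=A(0)$.

\smallskip
{\it Step 1: every geodesic from $x$ to a vertex of $A$ passes within $7D$ of $p$.}

Let $\gamma$ be a geodesic from $x$ to a vertex $u$ within $D$ of $A(t)$, where $|t|>6D$. We show that $\gamma$ passes within $D$ of some $A(t')$ with $|t'|\leq2|t|/3$. Step~1 then follows by repeating this with shorter and shorter prefixes of the same geodesic. By symmetry, assume $t>0$.

As $d(u,p)\leq2t$, Lemma~\ref{lemm:stable} gives a geodesic $\gamma'$ from $x$ to $p$ that $\kappa t$-fellow travels with $\gamma$. If $|\gamma|\geq(\kappa+4)t$, let $z\in\gamma$ be at distance $(\kappa+4)t$ from $u$, and let $z'\in\gamma'$ be within $\kappa t$ of $z$. Otherwise let $z=z'=x$. Consider the path
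\[
  p\longrightarrow z'\longrightarrow z\longrightarrow u\longrightarrow A(t),
\]
where the first part follows $\gamma'$, the third follows $\gamma$, and the other two are geodesics. Its length is at most
\[
  (2\kappa+6)t+\kappa t+(\kappa+4)t+t=(4\kappa+11)t.
\]
So it contains a vertex $v$ within $D$ of some $A(t')$, with $t/3\leq t'\leq2t/3$.

Suppose that $v\in\gamma'$. Then $p$ is a closest vertex of $A$ to $v$, so $d(v,p)\leq D$ and $t'\leq2D$, which contradicts $t>6D$. If $v$ is on the last part, then $t-t'\leq2D$, which is also a contradiction. If the second part is nontrivial, its vertices are at distance at least $4t$ from $u$, whereas $d(v,u)\leq t+2D<4t$. So $v\in\gamma$, as required.

\smallskip
{\it Step 2: proof of~\eqref{eq:additive}.}

Let $N=d(p,q)$, and let $\Gamma$ be a concatenation of geodesics from $x$ to $p$, from $p$ to $q$, and from $q$ to $y$. By Step~1 applied to $x$ and to $y$, each vertex $a\in[p,q]\subset A$ satisfies
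\begin{equation}\label{eq:through}
  d(x,a)+d(a,y)\geq|\Gamma|-28D.
\end{equation}
Let $D'=D(2)$ and $j=28D+2D'+1$. Assume that $N>4jk+3D'$ and, for a contradiction, that $d(x,y)\leq|\Gamma|-j$.

After at most $j$ shortenings, we get a path $\Gamma'$ from $x$ to $y$ that $jk$-fellow travels with $\Gamma$, such that $|\Gamma'|\leq|\Gamma|-j$. It passes through a vertex $p'$ within $jk$ of $p$, and later through a vertex $q'$ within $jk$ of $q$. Its part from $p'$ to $q'$ has length at most
\[
  |\Gamma|-\big(d(x,p)-jk\big)-\big(d(q,y)-jk\big)=N+2jk.
\]
Extend this part by two geodesics to a path from $p$ to $q$, of length at most $N+4jk\leq2N$. This path comes within $D'$ of a vertex $a$ in the middle third of $[p,q]$. As $N/3>jk+D'$, it does so at a vertex of $\Gamma'$. Now~\eqref{eq:through} gives $|\Gamma'|\geq|\Gamma|-28D-2D'$, a contradiction.

So any $C>\max(j,\,4jk+3D')$ has the required property.
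\end{proof}

The next statements are standard for strongly contracting lines. We derive them directly from~\eqref{eq:additive}.

\begin{coro}\label{coro:proj}
There is a constant $\theta$ such that, for all vertices $x,y$:
\begin{itemize}
\item[(P0)] $|t_A(x)-t_A(y)|\leq d(x,y)+\theta$;
\item[(P1)] if $|t_A(x)-t_A(y)|\geq\theta$, every geodesic from $x$ to $y$ passes within $\theta$ of each vertex of $A$ between $\pi_A(x)$ and $\pi_A(y)$;
\item[(P2)] if $z$ is on a geodesic from $x$ to $y$, then $t_A(z)$ is within $\theta$ of the interval with endpoints $t_A(x)$ and $t_A(y)$.
\end{itemize}
\end{coro}

\begin{proof}
Property (P0) holds with the constant $C$, by~\eqref{eq:additive}. Let $p=\pi_A(x)$ and $q=\pi_A(y)$. Let $z$ be on a geodesic from $x$ to $y$, and suppose that $b=\pi_A(z)$ is at distance at least $C$ from both $p$ and $q$. Add the inequalities~\eqref{eq:additive} for $(x,z)$ and $(z,y)$, and compare with $d(x,y)\leq d(x,p)+d(p,q)+d(q,y)$. We get
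\[
   2\,d(z,b)+\big(d(p,b)+d(b,q)-d(p,q)\big)\leq2C.
\]
This proves (P2), and also shows that $d(z,b)\leq C$. Since $t_A$ changes by at most $C+1$ along an edge, (P1) follows.
\end{proof}

\subsection{Axes}\label{sec:axes}

Two elements of infinite order are {\it commensurable} if they have conjugate nonzero powers. We denote by $E(\psi)$ the set of elements $g$ such that $g\psi^ag^{-1}=\psi^b$ for some nonzero $a,b$.

\begin{prop}[{\cite[Section~5]{Hul16}, after~\cite{DGO17}; \cite{Sis16}}]\label{prop:hull}
A finitely generated acylindrically hyperbolic group $G$ has a maximal finite normal subgroup $K$, and $G/K$ is acylindrically hyperbolic. If $K$ is trivial, then for each $m$ there are pairwise noncommensurable Morse elements $\psi_1,\dots,\psi_m\in G$ such that $E(\psi_i)=\langle\psi_i\rangle$.
\end{prop}

Suppose that $G$ acts cocompactly, and freely on vertices, on a locally finite graph $X$ with the FFTP. We identify $G$ with a vertex orbit $Gv_0$. Fix finitely many elements $\psi_i$ as in the proposition. An {\it axis} is a coset $g\langle\psi_i\rangle$.

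By the Morse property and local finiteness, each axis is at uniformly bounded Hausdorff distance from a geodesic line, and these lines are uniformly Morse. We choose such a line for each axis and denote it by the same letter. Corollary~\ref{coro:proj} holds for all axes with a common constant. For distinct axes $A,B$, we write $t_A(B)$ for the value of $t_A$ at any vertex of $B$. The next lemma, which is of the kind used in~\cite{BBF15}, shows that this choice is harmless.

\begin{lemm}\label{lemm:behrstock}
After increasing $\theta$, the following holds for distinct axes $A,B$:
\begin{itemize}
\item[(P3)] the values of $t_A$ on $B$ lie in an interval of length $\theta$;
\item[(P4)] if $|t_A(x)-t_A(B)|\geq\theta$, then $|t_B(x)-t_B(A)|\leq\theta$.
\end{itemize}
\end{lemm}

\begin{proof}
Write $A=g\langle\psi\rangle$ and $B=g'\langle\psi'\rangle$. Suppose that two vertices of $B$ have very distant projections on $A$. By (P1), many elements $g\psi^a$ are within a fixed distance of elements $g'\psi'^b$. The product $\psi^{-a}g^{-1}g'\psi'^b$ then lies in a fixed finite set, so it takes the same value for two different $a$. Hence $g^{-1}g'$ conjugates a nonzero power of $\psi'$ to a nonzero power of $\psi$. This forces $\psi=\psi'$ and $g^{-1}g'\in E(\psi)=\langle\psi\rangle$, so that $A=B$. This proves (P3).

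For (P4), let $b=\pi_B(x)$. If $t_A(x)$ is far from $t_A(B)$, then by (P1) a geodesic from $x$ to $b$ contains a vertex $z$ close to $A$. As $b$ is a closest vertex of $B$ to $z$, the values $t_B(x)$ and $t_B(z)$ are close. By (P0) and (P3), $t_B(z)$ is close to $t_B(A)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%
\section{From a graph to a generating set}
\label{sec:generating}
%%%%%%%%%%%%%%%%%%%%%%

Let $G$ be as in Theorem~\ref{theo:main}. If $G$ is virtually cyclic, it is hyperbolic and all its finite Cayley graphs have the FFTP~\cite{NS95}. Otherwise, a Morse element of $G$ is strongly contracting by Theorem~\ref{theo:contracting_intro}. A group that acts properly with a strongly contracting element, and is not virtually cyclic, is acylindrically hyperbolic~\cite[Theorem~H]{BBF15}, \cite{Osi16}.

By Proposition~\ref{prop:hull} and Lemma~\ref{lemm:free}, we can therefore assume the following throughout this section:
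\begin{itemize}
\item $G$ is acylindrically hyperbolic, with no nontrivial finite normal subgroup;
\item $G$ acts freely on the vertices of a locally finite graph $X$ with the FFTP, and the vertex orbits are $Gv_0,\dots,Gv_r$;
\item $fv_0$ is adjacent to $v_0$ for each $f$ in the given finite set.
\end{itemize}
As above, we identify $g\in G$ with $gv_0$.

\subsection{Construction of the generating set}

Choose elements $\psi_{q,i}$, for $1\leq q\leq r$ and $1\leq i\leq10$, as in Proposition~\ref{prop:hull}. They define axes as in Section~\ref{sec:axes}. Let $\lambda$ be a large parameter.

{\it Convention}: $O(1)$ denotes a quantity bounded independently of $\lambda$.

Choose exponents $n_{q,i}>0$ such that $d(1,\psi_{q,i}^{n_{q,i}})=\lambda+O(1)$, and let
\[
   k_0=1,\qquad k_q=\psi_{q,1}^{n_{q,1}}\,\psi_{q,2}^{n_{q,2}}\cdots\psi_{q,10}^{n_{q,10}}\quad(1\leq q\leq r).
\]

\begin{defi}
Define an equivariant map $\varphi$ from the vertices of $X$ to $G$ by $\varphi(gv_q)=gk_q$. Let
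\[
   S=\big\{\,\varphi(x)^{-1}\varphi(y)\;\big|\;x,y\text{ adjacent in }X\,\big\}\setminus\{1\}.
\]
\end{defi}

The set $S$ is finite and symmetric. It generates $G$, since $X$ is connected and $\varphi$ is the identity on $G$. For the same reason, it contains the given finite set. We denote its word metric by $d_S$. Note that
\begin{equation}\label{eq:lipschitz}
  d_S(\varphi(x),\varphi(y))\leq d(x,y),\qquad d(x,\varphi(x))\leq10\lambda+O(1).
\end{equation}

\begin{defi}
Let $x=gv_q$ with $q\geq1$. The {\it corridor} of $x$ consists of the vertices
\[
  z_i=g\,\psi_{q,1}^{n_{q,1}}\cdots\psi_{q,i}^{n_{q,i}}\qquad(0\leq i\leq10)
\]
together with the ten axes $A_i=z_{i-1}\langle\psi_{q,i}\rangle$.
\end{defi}

The axis $A_i$ contains $z_{i-1}$ and $z_i$. Moreover $z_0$ is within $O(1)$ of $x$, and $z_{10}=\varphi(x)$.

\begin{lemm}\label{lemm:corridor}
For $\lambda$ large, the following holds.
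\begin{enumerate}
\item We have $t_{A_i}(z_h)=t_{A_i}(z_{i-1})+O(1)$ if $h<i$, and $t_{A_i}(z_h)=t_{A_i}(z_i)+O(1)$ if $h\geq i$.
\item We have $d(z_h,z_i)=|h-i|\,\lambda+O(1)$.
\item The corridors of two distinct vertices have at most one axis in common.
\end{enumerate}
\end{lemm}

\begin{proof}
The first point follows from (P3), as consecutive axes meet and there are only ten of them. By the first point and (P1), a geodesic from $z_h$ to $z_i$ passes within $O(1)$ of $z_{i-1}$ when $h<i$. This gives the second point.

An axis determines its pair of indices $(q,i)$. So two corridors with a common axis belong to vertices $gv_q$ and $g'v_q$ in the same orbit. If they share their $i$th and $i'$th axes with $i\neq i'$, then $g^{-1}g'$ lies both in a conjugate of $\langle\psi_{q,i}\rangle$ and in a conjugate of $\langle\psi_{q,i'}\rangle$. These elements are not commensurable, so $g=g'$.
\end{proof}

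\subsection{The shape of geodesic words}

A {\it jump} is a move from a vertex $x\notin G$ to $\varphi(x)$, or the reverse move. Its corridor is the corridor of $x$.

Let $w$ be a geodesic in $\Cay(G,S)$. Each edge of $w$ is the image of an edge of $X$, and we choose such lifts. Suppose that one lifted edge ends at $x$ and the next one starts at $x'\neq x$. Then $\varphi(x)=\varphi(x')$, and we go from $x$ to $x'$ through this vertex by one or two jumps. If necessary, we also add a jump at each end, so as to start and finish at the endpoints of $w$. The result is a {\it lift} of $w$:
\begin{equation}\label{eq:lift}
   P_0,\ J_1,\ P_1,\ \dots,\ J_s,\ P_s.
\end{equation}
Here the $J_j$ are jumps, and the $P_j$ are paths in $X$, possibly of length $0$, with $\sum_j|P_j|=|w|$.

Since $w$ is geodesic, \eqref{eq:lipschitz} implies that each $P_j$ is a geodesic of $X$. It also implies that
\begin{equation}\label{eq:optimal}
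   |P_{j-1}|+|P_j|\leq d(u,v),
\end{equation}
where $u$ is the origin of $P_{j-1}$ and $v$ is the end of $P_j$.

Two consecutive jumps $J_j,J_{j+1}$ have distinct corridors. Indeed, if $|P_j|>0$, the endpoints of $P_j$ have distinct images under $\varphi$. If $|P_j|=0$, the two jumps connect distinct vertices $x,x'$ as above.

We now show that a definite part of each corridor is crossed by the whole lift, and never crossed back. The last step of the proof is the usual local-to-global argument for chains of axes, as in~\cite{BBF15,Yan19}.

\begin{prop}\label{prop:cores}
There is a constant $c$ such that the following holds for all large $\lambda$. For each lift~\eqref{eq:lift} and each $j$, the corridor of $J_j$ has an axis $B_j$ with these properties:
\begin{enumerate}
\item $B_j\neq B_{j+1}$;
\item for a suitable parametrization of $B_j$, the two corridor vertices on $B_j$ have coordinates $O(1)$ and $\lambda+O(1)$, and
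\[
   t_{B_j}\leq\frac\lambda3+c\ \text{ on }P_0\cup\dots\cup P_{j-1},\qquad
   t_{B_j}\geq\frac{2\lambda}3-c\ \text{ on }P_j\cup\dots\cup P_s.
\]
\end{enumerate}
\end{prop}

\begin{proof}
Number the vertices $z_0,\dots,z_{10}$ and the axes $A_1,\dots,A_{10}$ of the corridor of $J_j$ in the direction of the jump. Thus $P_{j-1}$ ends within $O(1)$ of $z_0$, and $P_j$ starts within $O(1)$ of $z_{10}$. Parametrize $A_i$ so that $z_{i-1}$ and $z_i$ have coordinates $O(1)$ and $\lambda+O(1)$.

With $u,v$ as in~\eqref{eq:optimal}, call $A_i$ {\it good} if $t_{A_i}(u)\leq\lambda/3$ and $t_{A_i}(v)\geq2\lambda/3$. We first show that at least three axes are good.

Let $a$ be the largest index such that $t_{A_a}(u)>\lambda/3$, or $0$ if there is none. Let $b$ be the smallest index such that $t_{A_b}(v)<2\lambda/3$, or $11$ if there is none. Put $a'=\max(a-1,0)$ and $b'=\min(b,10)$. By Lemma~\ref{lemm:corridor}(1) and (P1), the geodesic $P_{j-1}$ passes within $O(1)$ of $z_{a'}$, and $P_j$ passes within $O(1)$ of $z_{b'}$. Using Lemma~\ref{lemm:corridor}(2), we get
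\begin{align*}
  |P_{j-1}|+|P_j|&\geq d(u,z_{a'})+a'\lambda+(10-b')\lambda+d(z_{b'},v)-O(1),\\
  d(u,v)&\leq d(u,z_{a'})+|b'-a'|\,\lambda+d(z_{b'},v)+O(1).
\end{align*}
For $\lambda$ large, \eqref{eq:optimal} now gives $10-(b'-a')\leq|b'-a'|$. So $b'-a'\geq5$, and $b-a\geq4$. The axes $A_i$ with $a<i<b$ are good, and there are at least three of them.

By Lemma~\ref{lemm:corridor}(3), one of the good axes belongs neither to the corridor of $J_{j-1}$ nor to that of $J_{j+1}$. We take it as $B_j$, which ensures the first property.

By (P2), we have $t_{B_j}\leq\lambda/3+O(1)$ on $P_{j-1}$. The corridor of $J_{j-1}$ is a chain of ten axes, all distinct from $B_j$, which ends within $O(1)$ of $u$. So (P3) gives
\begin{equation}\label{eq:neighbours}
   t_{B_j}(B_{j-1})\leq\frac\lambda3+O(1),\qquad\text{and similarly}\qquad t_{B_{j-1}}(B_j)\geq\frac{2\lambda}3-O(1).
\end{equation}
Choose $c$ greater than $\theta$ plus all these error terms, and take $\lambda$ such that $\lambda/3-2c>\theta$.

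We prove the first inequality of the statement by induction on $j$. It holds on $P_{j-1}$. If $x$ is a vertex of $P_0\cup\dots\cup P_{j-2}$, then $t_{B_{j-1}}(x)\leq\lambda/3+c$ by induction. This is at distance more than $\theta$ from $t_{B_{j-1}}(B_j)$. By (P4) and~\eqref{eq:neighbours},
\[
   t_{B_j}(x)\leq t_{B_j}(B_{j-1})+\theta\leq\frac\lambda3+c.
\]
The second inequality is symmetric.
\end{proof}

We call $B_j$ the {\it core} of the jump $J_j$. The {\it position} of a jump is the vertex of $w$ at which it occurs.

\begin{prop}\label{prop:bottleneck}
For $\lambda$ large, there is a constant $D_\lambda$ with the following property. Let $w,w'$ be geodesics of $\Cay(G,S)$ from $x$ to $y$ and from $x$ to $y'$, where $d_S(y,y')\leq1$. Then the position of each jump in a lift of $w$ is within $d_S$-distance $D_\lambda$ of a vertex of $w'$.
\end{prop}

\begin{proof}
Let $B$ be the core of a jump of $w$, and write $t=t_B$. The segment $I=B([0,\lambda])$ is within distance $O(\lambda)$, in $X$, of the position of the jump. By~\eqref{eq:lipschitz}, it suffices to find a vertex of $w'$, or of a lift of $w'$, within distance $O(\lambda)$ of $I$.

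By Proposition~\ref{prop:cores}, we have $t(x)\leq\lambda/3+c$ and $t(y)\geq2\lambda/3-c$. Suppose first that $t(y')<\lambda/2$. By (P1), a geodesic of $X$ from $y$ to $y'$ passes within $\theta$ of $I$. As $d(y,y')=O(\lambda)$, the vertex $y'$ is as required. So we can assume that $t(y')\geq\lambda/2$.

Take a lift $P'_0,J'_1,\dots,J'_{s'},P'_{s'}$ of $w'$, with cores $B'_i$. An index $i$ with $B'_i\neq B$ is called {\it early} if $t_{B'_i}(B)\geq\lambda/2$, and {\it late} otherwise. Let $i$ be early. By Proposition~\ref{prop:cores}, the values of $t_{B'_i}$ on $P'_0\cup\dots\cup P'_{i-1}$ are far from $t_{B'_i}(B)$. By (P4), the values of $t$ on these paths are within $\theta$ of $t(B'_i)$, and hence within $2\theta$ of $t(x)$. In the same way, if $i$ is late, the values of $t$ on $P'_i\cup\dots\cup P'_{s'}$ are within $2\theta$ of $t(y')$.

Let $i$ be the last early index, or $0$ if there is none. Let $i'$ be the first late index after $i$, or $s'+1$ if there is none. As two consecutive cores cannot both be $B$, we have $i'\leq i+2$. Consider the part of the lift that starts at the end of $P'_{i-1}$ (at $x$ if $i=0$), and finishes at the origin of $P'_{i'}$ (at $y'$ if $i'=s'+1$). It contains at most three jumps and two geodesics of $X$. Replace each jump by the ten axis segments of its corridor. This gives a sequence of at most $32$ pieces, each starting within $O(1)$ of the end of the previous one.

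Along this sequence, $t$ goes from at most $\lambda/3+O(1)$ to at least $\lambda/2-O(1)$. For $\lambda$ large, there is thus a piece whose endpoints have $t$-values enclosing a subinterval of $[\lambda/3,\lambda/2]$ of length $\lambda/200$. By (P3), this piece is not a segment of an axis other than $B$. If it is one of the geodesics $P'_h$, it passes within $\theta$ of $I$ by (P1). If it is a segment of $B$, it comes within $O(1)$ of $I$ and belongs to the corridor of a jump of $w'$. The position of this jump is then within $O(\lambda)$ of $I$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Fix $\lambda$ large enough for Propositions~\ref{prop:cores} and~\ref{prop:bottleneck}. From now on, bounds may depend on $\lambda$. Note that $\varphi$ is a quasi-isometry from $X$ to $\Cay(G,S)$.

Take a nongeodesic path in $\Cay(G,S)$ starting at $x$. Let $w$ be its longest geodesic prefix, ending at $y$, and let $y'$ be the next vertex. Let $w'$ be a geodesic from $x$ to $y'$, so that $|w|-1\leq|w'|\leq|w|$. It suffices to find a path from $x$ to $y'$, of length at most $|w'|$, that uniformly fellow travels with $w$.

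Choose lifts of $w$ and $w'$, and write $w(m)$, $w'(m)$ for the $m$th vertices of these geodesics. Let $T$ consist of $0$, $|w'|$, and the integers $m\leq|w'|$ at which one of the two lifts has a jump. We apply Proposition~\ref{prop:bottleneck} to $(w,w')$ and to $(w',w)$. Since $w$ and $w'$ are geodesics with the same origin, we get
\[
   d_S\big(w(m),w'(m)\big)\leq2D_\lambda+2\qquad\text{for all }m\in T.
\]

Let $m<m'$ be consecutive in $T$. Between these times, $w$ and $w'$ are the images under $\varphi$ of geodesics $Q$ and $Q'$ of $X$. The origins of $Q$ and $Q'$ are at bounded distance in $X$, and so are their ends. By Lemma~\ref{lemm:stable}, there is a geodesic $Q''$ of $X$ that has the same endpoints as $Q'$ and uniformly fellow travels with $Q$. Its image under $\varphi$ goes from $w'(m)$ to $w'(m')$ in at most $m'-m$ steps. Concatenating these images gives the required path.

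So $\Cay(G,S)$ has the FFTP. The last assertion of the theorem follows from Proposition~\ref{prop:NS}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%
\section{Applications}
\label{sec:applications}
%%%%%%%%%%%%%%%%%%%%%%

Lemma~\ref{lemm:wm} and Theorem~\ref{theo:main} give the following.

\begin{coro}\label{coro:wm}
Let $G$ act geometrically on a locally finite weakly modular graph, and suppose that $G$ contains a Morse element. Then each finite index subgroup of $G$ has a finite symmetric generating set with the FFTP.
\end{coro}

Indeed, a subgroup of finite index also acts geometrically, and it contains a power of the Morse element.

\subsection{Nonpositively curved complexes}

Helly graphs are weakly modular, and so are the $1$-skeleta of CAT(0) cube complexes and of systolic complexes~\cite{CCHO}. This proves Corollary~\ref{coro:intro}(1). For cube complexes, the existence of a Morse element is a mild hypothesis. By Caprace and Sageev~\cite{CS11}, it holds whenever the complex is unbounded and irreducible, and the action is geometric and essential.

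Finitely presented $C(6)$ groups act geometrically on systolic complexes, by a result of Wise (see~\cite{OP18}). Finitely presented $C(4)$--$T(4)$ groups act geometrically on quadric complexes~\cite{Hod20}, whose $1$-skeleta are weakly modular. This proves Corollary~\ref{coro:intro}(2).

For Corollary~\ref{coro:intro}(3), apply Theorem~\ref{theo:main} to the action of the subgroup on the Cayley graph of the larger group.

\subsection{Braid groups}

Let $W$ be an irreducible finite Coxeter group of rank at least $2$. Let $\bc$ be the Garside element of $\Dbm(W)$, and let $Z$ be the centre of $\bB(W)$, which is generated by a power of $\bc$. Consider the graph with vertex set $\bB(W)/\langle\bc\rangle$, where two cosets are adjacent if they have representatives that differ by right multiplication by a simple braid.

This graph is weakly modular, by Haettel and Huang~\cite{HH24}. The group $\bB(W)/Z$ acts geometrically on it, and is acylindrically hyperbolic by Calvez and Wiest~\cite{CW17}. So Corollary~\ref{coro:wm} gives:

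\begin{prop}\label{prop:braid}
Every finite index subgroup of $\bB(W)/Z$ has a finite symmetric generating set with the FFTP.
\end{prop}

The affine Artin groups of types $\tilde A_n$ and $\tilde C_n$ are finite index subgroups of $\bB(\mathfrak S_{n+2})/Z$, see~\cite{CC05}. This proves Corollary~\ref{coro:intro}(5).

It remains to treat the pure braid group $\bP(W)$, the fundamental group of the complement of the complexified reflection arrangement. This complement is the product of $\mathbb C^*$ with its projectivization. For $W$ as above, we get
\[
   \bP(W)\simeq\ZZ\times\bP(W)/(Z\cap\bP(W)),
\]
and the second factor has finite index in $\bB(W)/Z$. In rank $1$ we have $\bP(W)\simeq\ZZ$. For reducible $W$, the group $\bP(W)$ is the product of the pure braid groups of the components.

Finally, the FFTP passes to a direct product, generated by the union of the generating sets of the factors. Indeed, if a word is not geodesic, its subword in one of the factors is not geodesic. We shorten this subword, and insert the remaining letters at the corresponding places. Together with Proposition~\ref{prop:braid}, this proves Corollary~\ref{coro:intro}(4).

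%%%%%%%%%%%%%%%%%%%%%%
\section{Perspectives}
\label{sec:perspectives}
%%%%%%%%%%%%%%%%%%%%%%

\subsection{Groups without Morse elements}

Our construction relies on the fact that a jump is a bottleneck. For an irreducible lattice in a product of trees, or a lattice in a Euclidean building of higher rank, there are no bottlenecks. The available jumps would be scattered over flats, and geodesics could choose among them. We do not know whether Theorem~\ref{theo:main} holds for these groups.

\subsection{Other braid groups}

The argument of Section~\ref{sec:applications} applies to any Garside group whose quotient by a central power of the Garside element contains a Morse element. In particular, this is all that is needed to treat the pure braid group of a well-generated complex reflection group. For the remaining affine types, the dual structure has infinitely many generators, so it does not directly provide a locally finite graph.

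\subsection{Explicit series}

The proof gives no usable formula for the growth series. It would be interesting to know whether, for the pure braid group and some natural generating set, its denominator has a description in terms of noncrossing partitions or clusters, as it does for the dual braid monoid.

\begin{thebibliography}{99}

\bibitem{Ant21} {\sc Antol\'in, Y.} Counting subgraphs in fftp graphs with symmetry. {\em Math. Proc. Cambridge Philos. Soc. 170} (2021).

\bibitem{AC16} {\sc Antol\'in, Y., and Ciobanu, L.} Finite generating sets of relatively hyperbolic groups and applications to geodesic languages. {\em Trans. Amer. Math. Soc. 368} (2016).

\bibitem{ADT17} {\sc Aougab, T., Durham, M.~G., and Taylor, S.~J.} Pulling back stability with applications to $\mathrm{Out}(F_n)$ and relatively hyperbolic groups. {\em J. Lond. Math. Soc. 96} (2017).

\bibitem{Bes03} {\sc Bessis, D.} The dual braid monoid. {\em Ann. Sci. \'Ecole Norm. Sup. 36} (2003).

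\bibitem{BBF15} {\sc Bestvina, M., Bromberg, K., and Fujiwara, K.} Constructing group actions on quasi-trees and applications to mapping class groups. {\em Publ. Math. IH\'ES 122} (2015).

\bibitem{CW17} {\sc Calvez, M., and Wiest, B.} Acylindrical hyperbolicity and Artin--Tits groups of spherical type. {\em Geom. Dedicata 191} (2017).

\bibitem{CW24} {\sc Calvez, M., and Wiest, B.} Morse elements in Garside groups are strongly contracting. {\em Algebr. Geom. Topol. 24} (2024).

\bibitem{CS11} {\sc Caprace, P.-E., and Sageev, M.} Rank rigidity for CAT(0) cube complexes. {\em Geom. Funct. Anal. 21} (2011).

\bibitem{CCHO} {\sc Chalopin, J., Chepoi, V., Hirai, H., and Osajda, D.} Weakly modular graphs and nonpositive curvature. {\em Mem. Amer. Math. Soc. 268} (2020).

\bibitem{Cha95} {\sc Charney, R.} Geodesic automation and growth functions for Artin groups of finite type. {\em Math. Ann. 301} (1995).

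\bibitem{CC05} {\sc Charney, R., and Crisp, J.} Automorphism groups of some affine and finite type Artin groups. {\em Math. Res. Lett. 12} (2005).

\bibitem{CM04} {\sc Charney, R., and Meier, J.} The language of geodesics for Garside groups. {\em Math. Z. 248} (2004).

\bibitem{CS15} {\sc Charney, R., and Sultan, H.} Contracting boundaries of CAT(0) spaces. {\em J. Topol. 8} (2015).

\bibitem{DGO17} {\sc Dahmani, F., Guirardel, V., and Osin, D.} Hyperbolically embedded subgroups and rotating families in groups acting on hyperbolic spaces. {\em Mem. Amer. Math. Soc. 245} (2017).

\bibitem{DMS10} {\sc Dru\c tu, C., Mozes, S., and Sapir, M.} Divergence in lattices in semisimple Lie groups and graphs of groups. {\em Trans. Amer. Math. Soc. 362} (2010); corrigendum, {\em ibid. 370} (2018).

\bibitem{HH24} {\sc Haettel, T., and Huang, J.} Lattices, Garside structures and weakly modular graphs. {\em J. Algebra 656} (2024).

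\bibitem{Hod20} {\sc Hoda, N.} Quadric complexes. {\em Michigan Math. J. 69} (2020).

\bibitem{Hol10} {\sc Holt, D.~F.} Garside groups have the falsification by fellow-traveller property. {\em Groups Geom. Dyn. 4} (2010).

\bibitem{Hul16} {\sc Hull, M.} Small cancellation in acylindrically hyperbolic groups. {\em Groups Geom. Dyn. 10} (2016).

\bibitem{JVN} {\sc Josuat-Verg\`es, M., and Nadeau, P.} Koszulity of dual braid monoid algebras via cluster complexes. arXiv:2107.13442.

\bibitem{NS95} {\sc Neumann, W.~D., and Shapiro, M.} Automatic structures, rational growth, and geometrically finite hyperbolic groups. {\em Invent. Math. 120} (1995).

\bibitem{Nos00} {\sc Noskov, G.~A.} Growth of certain non-positively curved cube groups. {\em European J. Combin. 21} (2000).

\bibitem{OP18} {\sc Osajda, D., and Prytu{\l}a, T.} Classifying spaces for families of subgroups for systolic groups. {\em Groups Geom. Dyn. 12} (2018).

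\bibitem{Osi16} {\sc Osin, D.} Acylindrically hyperbolic groups. {\em Trans. Amer. Math. Soc. 368} (2016).

\bibitem{RV21} {\sc Rafi, K., and Verberne, Y.} Geodesics in the mapping class group. {\em Algebr. Geom. Topol. 21} (2021).

\bibitem{Sis16} {\sc Sisto, A.} Quasi-convexity of hyperbolically embedded subgroups. {\em Math. Z. 283} (2016).

\bibitem{SZ24} {\sc Sisto, A., and Zalloum, A.} Morse subsets of injective spaces are strongly contracting. arXiv:2208.13859.

\bibitem{Yan19} {\sc Yang, W.} Statistically convex-cocompact actions of groups with contracting elements. {\em Int. Math. Res. Not.} (2019).

\end{thebibliography}
\end{document}
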